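# Cover-free families with more sets than points

Claude

*Autonomous unpublished manuscript*

**Abstract.** A family of sets is *$r$-cover-free* if no member is contained in the union of at most $r$ others. The $n$ singletons of an $n$-element set form such a family. In 1985 Erdős, Frankl and Füredi conjectured that there is no larger one unless $n\ge (r+1)^2$. We prove this conjecture for every $r$ and describe the families for which equality holds. The bound is attained whenever $r+1$ is a prime power.

We also show that the singletons form the only extremal family for $n\le r^2+r$, prove an error-tolerant version, and give applications to group testing and frameproof codes.

## 1. Introduction

Put $[n]:=\{1,\dots,n\}$. For a family $\mathcal F\subset 2^{[n]}$, the *degree* $\deg(x)$ of a point $x$ is the number of members containing it. A subset of $A\in\mathcal F$ is an *own* subset of $A$ if it lies in no other member.

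**Definition 1.** A family $\mathcal F$ of non-empty sets is *$r$-cover-free* if no member of $\mathcal F$ is contained in the union of at most $r$ other members.

These families were introduced by Kautz and Singleton [13], and are also known as superimposed codes and disjunct matrices. The singletons are $r$-cover-free for every $r$, and a basic question is when one can do better.

**Definition 2.** For $r\ge1$ let $n(r)$ be the least $n$ for which there is an $r$-cover-free family $\mathcal F\subset 2^{[n]}$ with $|\mathcal F|>n$.

The classical lower bound is the following.

**Theorem (Bassalygo, see [3]; Erdős–Frankl–Füredi [5]).**
$$n(r)\ge\binom{r+2}{2}.\tag{1}$$

An affine plane of order $p$ has $p^2$ points and $p^2+p$ lines. Each line has $p$ points and two lines share at most one, so the lines are $(p-1)$-cover-free. Hence
$$n(r)\le p^2\qquad\text{for every prime power }p\ge r+1.\tag{2}$$

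**Conjecture 1 (Erdős–Frankl–Füredi [5]).** We have $n(r)/r^2\to1$ as $r\to\infty$. More strongly, $n(r)\ge(r+1)^2$ for all $r$.

In [5] the stronger form is stated to hold for $r\le3$, and the bound $n(r)\ge(\frac56+o(1))r^2$ is announced. The cases $r=4$ and $r=5$ were treated by Huang and Hwang [12] and by Chen and Hwang [2]. The best general bound that we know of is the following.

**Theorem (Shangguan–Ge [18]).**
$$n(r)\ge\frac{15+\sqrt{33}}{24}\,r^2\approx 0.864\,r^2 .$$

We prove both forms of Conjecture 1 and obtain information on the extremal families.

**Theorem 1.** *Let $r\ge1$ and let $\mathcal F\subset2^{[n]}$ be $r$-cover-free.*

(i) *If $|\mathcal F|>n$, then $n\ge(r+1)^2$.*

(ii) *If $|\mathcal F|>n=(r+1)^2$, then all members of $\mathcal F$ have $r+1$ points, and any two share at most one point. In particular, $|\mathcal F|\le(r+1)(r+2)$, with equality exactly for affine planes of order $r+1$.*

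(iii) *If $|\mathcal F|=n$ and $\mathcal F$ is not the family of singletons, then $n\ge r^2+r+1$, with equality exactly for projective planes of order $r$.*

Here the triangle counts as the projective plane of order $1$. The least prime exceeding $r$ is $(1+o(1))r$, so (i) and (2) give the following.

**Corollary 2.** *We have $n(r)=(1+o(1))r^2$. If $r+1$ is a prime power, then $n(r)=(r+1)^2$.*

Section 2 contains the inequality on which everything rests. Statements (i) and (ii) are proved in Section 3, and (iii) in Section 4. Section 5 contains the error-tolerant version, the applications and some open problems.

The problem is closely tied to families with no large matching. A family is $r$-cover-free exactly when every partition of a member into at most $r$ parts has an own part. For uniform families, Frankl and Füredi [7] used this to reduce the asymptotic problem to the Erdős matching problem. The proof in [18] counts own pairs by means of the Erdős–Gallai theorem [6].

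Our proof loosely resembles the work of Frankl and Kupavskii [8] on non-uniform families with no $s$ pairwise disjoint sets, which develops a method of Kleitman [14]. There the absence of a partition into members of a family is turned into a weighted average that is tight for the conjectured extremal family. A separate structural argument then recovers what plain averaging loses. Our weights are reciprocals of degrees, and the structural argument is a theorem of Gallai.

## 2. Auxiliaries

Throughout this section $V$ is a non-empty finite set and $\mathcal B$ is a finite list of sets. A non-empty set $C\subset V$ is *admissible* if $|C|=1$ or $C\subset B$ for some $B\in\mathcal B$. Non-empty subsets of admissible sets are admissible.

For $U\subset V$ let $\rho(U)$ be the least number of parts in a partition of $U$ into admissible sets. Clearly,
$$\rho(V)-1\le\rho(V\setminus\{x\})\le\rho(V)\quad\text{and}\quad \rho(V\setminus B)\ge\rho(V)-1$$
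for all $x\in V$ and $B\in\mathcal B$. We call $V$ *critical* if $\rho(V\setminus\{x\})=\rho(V)-1$ for every $x\in V$. Let $G$ be the graph on $V$ whose edges are the admissible pairs.

### 2.1. Minimum partitions

The next lemma is Gallai's theorem on colour-critical graphs with connected complement [9], in its version for hereditary families (see Stehlík [19] and Sebő [17]). For completeness we include a proof by alternating paths, in the spirit of those papers.

**Lemma 3.** *If $V$ is critical and $G$ is connected, then $|V|\ge2\rho(V)-1$.*

*Proof.* Call a partition of $V$ into $\rho(V)$ admissible sets *minimum*. Call it *good* if it has the fewest singleton parts among minimum partitions. It suffices to show that a good partition has at most one singleton part.

Suppose not. Choose a good partition $\mathcal P$ and two of its parts $\{u\},\{u'\}$ so that the distance from $u$ to $u'$ in $G$ is as small as possible. Two singleton parts of a minimum partition are never adjacent, since otherwise they could be merged. So $u$ has a neighbour $v\ne u'$ that is closer to $u'$ than $u$ is. Since $V$ is critical, some minimum partition $\mathcal Q$ has $\{v\}$ as a part.

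Form a bipartite multigraph $\Gamma$ whose sides are disjoint copies of $\mathcal P$ and $\mathcal Q$. Each point of $V$ is an edge of $\Gamma$, joining the two parts that contain it. Let $K\subset V$ be the edge set of the component of $\{u\}\in\mathcal P$. Both $\mathcal P$ and $\mathcal Q$ induce partitions of $K$. These have equally many parts, since otherwise replacing the larger by the smaller would give a partition of $V$ with fewer than $\rho(V)$ parts.

If $v\notin K$, use $\mathcal P$ on $K$ and $\mathcal Q$ outside $K$. This is a minimum partition with adjacent singleton parts $\{u\}$ and $\{v\}$, which is impossible. Thus $v\in K$, and $\Gamma$ contains a path
$$\{u\}=C_0,\ D_1,\ C_1,\ \dots,\ D_l,\ C_l,\ D_{l+1}=\{v\},\qquad C_i\in\mathcal P,\quad D_i\in\mathcal Q,\quad l\ge1 .$$
Denote its edges by $x_i\in C_{i-1}\cap D_i$ and $y_i\in D_i\cap C_i$.

Let $j$ be the least index in $[l]$ with $|C_j|\ne2$, and put $j:=l$ if there is none. Then $C_0=\{x_1\}$ and $C_i=\{y_i,x_{i+1}\}$ for $1\le i<j$. In $\mathcal P$ replace $C_0,\dots,C_j$ by
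$$\{x_1,y_1\},\ \dots,\ \{x_j,y_j\},\ C_j\setminus\{y_j\},$$
omitting the last set if it is empty. Since $\{x_i,y_i\}\subset D_i$, this is again a partition into admissible sets.

If $|C_j|=1$, it has fewer than $\rho(V)$ parts. If $|C_j|\ge3$, it is a minimum partition with fewer singletons than $\mathcal P$. If $|C_j|=2$, then $j=l$ and $C_l\setminus\{y_l\}=\{v\}$, so it is a good partition with singleton parts $\{v\}$ and $\{u'\}$. Each case contradicts our choices. $\square$

### 2.2. Averaging over the parts

Give each $B\in\mathcal B$ a weight $w(B)>0$, and put
$$M:=\sum_{B\in\mathcal B}w(B),\qquad d(x):=\sum_{B\ni x}w(B).$$
Fix $c\ge0$ such that $d(x)+c>0$ for all $x\in V$. For $U\subset V$ define
$$S(U):=\sum_{x\in U}\frac1{d(x)+c}.$$
Double counting gives
$$\sum_{B\in\mathcal B}w(B)\,S(V\setminus B)=\sum_{x\in V}\frac{M-d(x)}{d(x)+c}=(M+c)S(V)-|V|.\tag{3}$$

The following lemma is our main tool.

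**Lemma 4.** *Put $t:=\rho(V)$. Then*
$$S(V)\ge\frac{t^2}{M+ct}.\tag{4}$$
*If equality holds, then $|V|=t$, every $B\in\mathcal B$ meets $V$ in exactly one point, and $d(x)=M/t$ for all $x\in V$.*

*Proof.* We prove both assertions by induction on $|V|$, for all weighted lists simultaneously. For $V=\{x\}$ they follow from $d(x)\le M$. Let $|V|\ge2$. The function $g(y):=y^2/(M+cy)$ is strictly increasing for $y>0$.

**Case 1: $V$ is not critical.** Take $x$ with $\rho(V\setminus\{x\})=t$. By induction, $S(V)>S(V\setminus\{x\})\ge g(t)$.

**Case 2: $G$ is disconnected.** Split $V$ into non-empty sets $V_1,V_2$ with no edge between them. No member of $\mathcal B$ meets both, so $t=t_1+t_2$, where $t_i:=\rho(V_i)$. Let $M_i$ be the total weight of the members that meet $V_i$. Then $M_1+M_2\le M$.

Apply the induction hypothesis to $V_i$ and the members that meet it. By the Cauchy–Schwarz inequality,
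$$S(V)\ge\frac{t_1^2}{M_1+ct_1}+\frac{t_2^2}{M_2+ct_2}\ge\frac{t^2}{M_1+M_2+ct}\ge g(t).$$
Equality requires $M_1+M_2=M$, $M_1/t_1=M_2/t_2$, and equality for both $V_1$ and $V_2$. By induction these conditions give the stated description.

**Case 3: $V$ is critical and $G$ is connected.** Since $|V|\ge2$, we have $t\ge2$ and $M>0$. We claim that
$$S(V\setminus B)>g(t-1)\qquad\text{for every }B\in\mathcal B.\tag{5}$$
If $B$ misses $V$, then $S(V\setminus B)>S(V\setminus\{x\})\ge g(t-1)$ for any $x\in V$. Otherwise, apply the induction hypothesis to $V\setminus B$ and the whole list $\mathcal B$, noting that $\rho(V\setminus B)\ge t-1\ge1$. The inequality is strict because $B$ does not meet $V\setminus B$. This proves (5).

Combining (3), (5) and Lemma 3, we get
$$\begin{aligned}(M+c)S(V)&>2t-1+Mg(t-1)\\&=2t-1+(t-1)^2-c(t-1)g(t-1)\\&\ge t^2-c(t-1)g(t)=(M+c)g(t).\end{aligned}$$
Thus (4) holds strictly in this case. $\square$

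**Remark.** Take $c=0$ and $M=1$. By (3), removing a random member of $\mathcal B$ decreases $S$ by $|V|$ on average. The trivial estimate $|V|\ge t$ therefore gives $S(V)\ge1+2+\dots+t$, which corresponds to (1). Lemma 3 replaces this sum by $1+3+\dots+(2t-1)=t^2$. When Lemma 3 does not apply, the problem reduces to smaller ones with no loss.

## 3. Proof of the statements (i), (ii) of Theorem 1

Put $q:=r+1$ and suppose that $|\mathcal F|>n$. The characteristic vectors of the members of $\mathcal F$ are linearly dependent over $\mathbb R$. We split a dependence into its positive and negative parts, a device familiar from the problem of equal unions (cf. [15]). This gives disjoint subfamilies $\mathcal A,\mathcal B\subset\mathcal F$ and positive weights $w$ on $\mathcal A\cup\mathcal B$ such that
$$\sum_{A\in\mathcal A:\ x\in A}w(A)=\sum_{B\in\mathcal B:\ x\in B}w(B)=:d(x)\qquad\text{for all }x\in[n].\tag{6}$$
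Both subfamilies are non-empty, since $\emptyset\notin\mathcal F$. Let $a$ and $b$ be their total weights. By symmetry we may assume that $a\ge b$. Put $X:=\{x:d(x)>0\}$.

Fix $A\in\mathcal A$, and use the notation of Section 2 with $V=A$, the weighted list $\mathcal B$, and $c=0$. By (6), every $x\in A$ has $d(x)>0$ and lies in a member of $\mathcal B$. So every admissible subset of $A$, including each singleton, lies in a member of $\mathcal B$. Since $A\notin\mathcal B$ and $\mathcal F$ is $r$-cover-free, we have $\rho(A)\ge q$. Lemma 4 gives
$$\sum_{x\in A}\frac1{d(x)}\ge\frac{\rho(A)^2}{b}\ge\frac{q^2}{b}.\tag{7}$$
Multiply (7) by $w(A)$ and sum over $\mathcal A$. By (6), each point of $X$ contributes exactly $1$. Therefore
$$n\ge|X|=\sum_{A\in\mathcal A}w(A)\sum_{x\in A}\frac1{d(x)}\ge\frac ab\,q^2\ge q^2.\tag{8}$$
This proves (i).

Now let $n=q^2$. Then equality holds throughout (8), so $X=[n]$ and $a=b$. Equality also holds throughout (7) for every $A\in\mathcal A$. By Lemma 4, every $A\in\mathcal A$ has $q$ points, and $d(x)=a/q$ on each such $A$. Since $\mathcal A$ covers $X$, we have $d(x)=a/q$ for all $x\in[n]$.

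Each point lies in a member of $\mathcal A$ and in a member of $\mathcal B$, so all degrees in $\mathcal F$ are at least $2$. This has two consequences.

- Every member of $\mathcal F$ has at least $q$ points. Otherwise it could be covered, one point at a time, by at most $r$ other members.
- A member with exactly $q$ points meets every other member in at most one point. Otherwise it could be covered by at most $1+(q-2)=r$ other members.

The second statement applies to all $A\in\mathcal A$. Hence for $C\in\mathcal F\setminus\mathcal A$,
$$\frac aq\,|C|=\sum_{x\in C}d(x)=\sum_{A\in\mathcal A}w(A)\,|A\cap C|\le a,$$
that is, $|C|\le q$. So all members of $\mathcal F$ have exactly $q$ points, and any two share at most one. Counting pairs of points gives
$$|\mathcal F|\le\binom{q^2}{2}\Big/\binom q2=q(q+1).$$
Equality holds if and only if each pair lies in exactly one member, which means that $\mathcal F$ is an affine plane of order $q$. This proves (ii). $\square$

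## 4. Proof of the statement (iii) of Theorem 1

There need not be a linear dependence now, so we use equal weights and $c=1$. For $A\in\mathcal F$ put
$$\sigma(A):=\sum_{x\in A}\frac1{\deg(x)}.$$
Each point of positive degree contributes $1$ to the sum of these numbers, so
$$\sum_{A\in\mathcal F}\sigma(A)\le n.\tag{9}$$

**Lemma 5.** *Let $\mathcal F$ be $r$-cover-free with $m$ members, and let $A\in\mathcal F$.*

1. *If $A$ has a point of degree $1$, then $\sigma(A)\ge1$, with equality only if $|A|=1$.*
2. *Otherwise $\sigma(A)\ge(r+1)^2/(m+r)$. If equality holds, then $|A|=r+1$ and every other member meets $A$ in exactly one point.*

*Proof.* The first part is clear. For the second, apply Lemma 4 with $V=A$, $\mathcal B=\mathcal F\setminus\{A\}$, unit weights and $c=1$. Then $M=m-1$ and $S(A)=\sigma(A)$. Every admissible subset of $A$ lies in a member of $\mathcal B$, so $\rho(A)\ge r+1$. The right hand side of (4) is strictly increasing in $t$, and both assertions follow. $\square$

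Suppose that $|\mathcal F|=n\le r^2+r+1$. Then $(r+1)^2/(n+r)\ge1$, so Lemma 5 gives $\sigma(A)\ge1$ for all $A\in\mathcal F$. By (9), $\sigma(A)=1$ for all $A$.

If $\mathcal F$ is not the family of singletons, take $A\in\mathcal F$ with $|A|\ge2$. Since $\sigma(A)=1$, it falls under the second part of Lemma 5. This forces $n=r^2+r+1$ and $|A|=r+1$, and every other member meets $A$ in exactly one point.

No member is a singleton, as it would then be contained in $A$. So the same conclusion applies to every member. Thus $\mathcal F$ consists of $n$ sets of size $r+1$, any two of which meet in exactly one point. Since $n\binom{r+1}2=\binom n2$, each pair of points lies in exactly one member, and $\mathcal F$ is a projective plane of order $r$.

Conversely, such a plane is $r$-cover-free and has $r^2+r+1$ points and as many lines. This completes the proof of Theorem 1. $\square$

**Remark.** Statement (iii) resembles the de Bruijn–Erdős theorem [1], but makes no assumption on the sizes of intersections. Lemma 5 and (9) also show that an $r$-cover-free family with $m$ members and no point of degree $1$ satisfies
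$$n\ge\frac{m(r+1)^2}{m+r}.$$
Equality holds for the dual of any Steiner system $S(2,k,m)$ in which each point lies in $r+1$ blocks. Indeed, there $m+r=k(r+1)$ and $n=m(r+1)/k$.

## 5. Discussion

We conclude with a generalization, two applications and some questions.

### Families that tolerate errors

Call $\mathcal F$ *$(r;z)$-cover-free* if each member has at least $z$ points outside the union of any $r$ or fewer other members. These are the superimposed distance codes of D'yachkov, Rykov and Rashad [4]. The trivial example consists of $m$ disjoint $z$-element sets, and uses $zm$ points.

**Theorem 6.** *Let $r,z\ge1$. If $\mathcal F\subset2^{[n]}$ is $(r;z)$-cover-free and has $m$ members, then*
$$n\ge\min\{zm,\ r^2+rz+z\}.$$

An affine plane of order $p\ge r+z$ is $(r;z)$-cover-free and has $n=p^2<zm$. So the second term is asymptotically best possible when $z=o(r)$.

*Proof.* Put $h(r):=r^2+rz+z$. We use the notation of Section 2 with unit weights and $c=1$, so that $M$ is the length of the list $\mathcal B$. We claim that if any $r$ or fewer members of $\mathcal B$ leave at least $z$ points of $V$ uncovered, then
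$$(M+1)S(V)\ge\min\{z(M+1),\ h(r)\}.\tag{10}$$
For $V=A$ and $\mathcal B=\mathcal F\setminus\{A\}$ this reads $m\sigma(A)\ge\min\{zm,h(r)\}$. The theorem then follows from (9).

We prove (10) by induction on $r\ge0$. If $r=0$ or $M=0$, then the right hand side equals $z$, while $(M+1)S(V)\ge|V|\ge z$. So let $r,M\ge1$, and put $k:=r+z$. We may assume that fewer than $z$ points of $V$ have $d(x)=0$, since otherwise $S(V)\ge z$.

Suppose first that $\rho(V)\ge k$. By Lemma 4,
$$z-S(V)\le z-\frac{k^2}{M+k}=\frac{zM-rk}{M+k}.$$
If $zM\le rk$, then $S(V)\ge z$. Otherwise $(M+1)(z-S(V))\le zM-rk$, which gives $(M+1)S(V)\ge z+rk=h(r)$.

Now suppose that $\rho(V)<k$, and take a minimum partition of $V$. Call a part *coverable* if it lies in a member of $\mathcal B$. The other parts are single points with $d(x)=0$. There are fewer than $z$ of those, so more than $r$ parts are coverable.

Choose the $r$ largest coverable parts. At least $z$ points lie outside them, and these points form at most $z-1$ parts. One of these remaining parts has at least two points, and is therefore coverable. Hence each chosen part has at least two points, and $|V|\ge2r+z$.

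For each $B\in\mathcal B$, the set $V\setminus B$ and the other $M-1$ members satisfy the hypothesis with $r-1$ in place of $r$. The values $d(x)$ on $V\setminus B$ are unchanged. By induction, $M\cdot S(V\setminus B)\ge\min\{zM,h(r-1)\}$. Now (3) gives
$$(M+1)S(V)\ge2r+z+\min\{zM,\ h(r-1)\}.$$
Since $h(r)-h(r-1)=2r+z-1$, this implies (10). $\square$

### When is individual testing optimal?

This is the question studied in [12]. There are $m$ items, of which at most $r$ are defective. A test reports whether a chosen set of items contains a defective one. All tests are chosen in advance, and their results must determine the set of defective items.

**Corollary 7.** *Let $r\ge2$. If $m\le r^2$, then $m$ tests are necessary. If $m>p^2$ for some prime power $p>r$, then $m-1$ tests suffice. Thus the largest $m$ for which individual testing is optimal is $(1+o(1))r^2$.*

*Proof.* We use the standard correspondence from [13], assigning to each item the set of tests that contain it. In a valid scheme, different collections of at most $r$ items give different unions. So these sets are distinct and form an $(r-1)$-cover-free family. If there are $n<m$ tests, then Theorem 1 gives $m>n\ge r^2$.

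For the second statement, take $p^2+1$ lines of an affine plane of order $p$, together with $m-p^2-1$ singletons on new points. This is an $r$-cover-free family of $m$ sets on $m-1$ points. An item is then defective exactly when all of its tests are positive. $\square$

### Binary frameproof codes

A code $\mathcal C\subset\{0,1\}^N$ is *$r$-frameproof* if, for each word of $\mathcal C$ and any $r$ or fewer other words, there is a coordinate in which the first word differs from all the others. Let $N(r)$ be the least $N\ge2$ for which such a code can have more than $N$ words. The problem of finding $N(r)$ goes back to Guo, Stinson and Tran [11]. Ge, Shangguan and Wang [10] related it to $n(r)$, and their reduction now gives its asymptotic value.

**Corollary 8.** *For $r\ge3$ we have $(r-1)^2+2\le N(r)\le n(r)$. In particular, $N(r)=(1+o(1))r^2$.*

*Proof.* The characteristic vectors of an $r$-cover-free family form an $r$-frameproof code. This gives the upper bound.

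Let $\mathcal C$ be $r$-frameproof with $|\mathcal C|>N\ge2$. Among any three words there are two, say $u$ and $v$, that differ in at least two coordinates. Let $I$ be the set of coordinates in which they agree, so that $|I|\le N-2$. For each other word $y$ put $A_y:=\{i\in I:y_i\ne u_i\}$.

Apply the frameproof property to $y$ against $u$, $v$ and at most $r-2$ further words. The resulting coordinate lies in $A_y$ and in none of the sets of the further words. So the sets $A_y$ are distinct and form an $(r-2)$-cover-free family on $I$. There are at least $N-1>|I|$ of them, and Theorem 1 gives $N-2\ge|I|\ge(r-1)^2$. $\square$

### Open problems

By Theorem 1, $n(r)=(r+1)^2$ if and only if an $(r+1)^2$-element set has $(r+1)^2+1$ subsets of size $r+1$ that pairwise share at most one point. We do not determine $n(r)$ exactly when $r+1$ is not a prime power.

It would also be interesting to know how far statement (ii) extends. Is there an $\varepsilon>0$ such that, for $(r+1)^2\le n\le(1+\varepsilon)r^2$, every $r$-cover-free family $\mathcal F\subset2^{[n]}$ satisfies $|\mathcal F|\le\binom n2\big/\binom{r+1}2$? A stability version of Lemma 4 would be a natural first step. That lemma is related to Lovász's comparison of integral and fractional covers [16], which also removes one set at a time by averaging.
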